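\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rk}{Remark}

\newcommand\R{{\mathbb R}}
\newcommand\E{\mathcal{E}}
\newcommand\V{\mathcal{V}}
\newcommand\NN{\mathcal{N}}
\newcommand\MM{\mathcal{M}}
\newcommand\KK{\mathcal{K}}
\newcommand\BB{\mathcal{B}}
\newcommand\GG{\mathcal{G}}
\newcommand\PP{\mathcal{P}}
\newcommand\Lie{\mathcal{L}}
\newcommand\dd{\mathfrak{d}}
\newcommand\kk{\mathfrak{k}}
\newcommand\z{\sigma}
\newcommand\ot{\otimes}
\newcommand\op[1]{\operatorname{#1}}

\begin{document}

\title{Involutivity of gauge field equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition, in terms of Noether identities, for formal integrability of a nonlinear system of any order, and compute its Spencer cohomology. For the usual gauge symmetries it suffices to find the rank of the symbol at one covector. This yields involutivity of Einstein--Yang--Mills--Higgs--Dirac equations with non-minimal coupling, of Bach-flat and obstruction-flat equations, and, on a non-empty open set, of every Lovelock equation. By completing a degenerate symbol we also solve the prescribed Ricci equation locally for a large class of tensors with non-integrable kernel.
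\end{abstract}

\maketitle

\section*{Introduction}

The compatibility conditions of the Einstein equations are absorbed by the Bianchi identity. This is the content of their involutivity, a question which goes back to the letters between Cartan and Einstein \cite{CE}. Proofs were given by Gasqui \cite{Ga} and Dubois-Violette \cite{DV}, and DeTurck \cite{DT} treated a prescribed non-degenerate right hand side. For the Yang--Mills--Higgs equations see \cite{GM}, and for the general theory \cite{Se}.

Kruglikov \cite{Kr} computed the Spencer cohomology of the vacuum Einstein and source-free Einstein--Maxwell equations. His general result \cite[Theorem 4]{Kr} adds matter under three restrictions. The gravitational operator is the Einstein tensor. The energy-momentum tensor has order one, so the symbol is triangular. The matter equations have order at most two and are (under)determined, which excludes gauge fields.

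We remove all three restrictions. Theorem \ref{T1} says that a system is formally integrable if and only if it has Noether identities whose symbols present a torsion-free module and have rank complementary to that of the equations at one covector. The Spencer cohomology is then read off from the identities alone. For Lagrangian theories of a metric, connections, form fields and matter, only the rank has to be checked (Theorem \ref{T2}). In Theorem \ref{T3} we show that it takes the required value somewhere on every Lovelock equation, whatever the dimension, signature and coupling constants.

The criterion is also useful when the rank is too small, because it tells when a completion of the system has finished. We apply this to $\op{Ric}(g)=\rho$ with degenerate $\rho$. This problem was studied by DeTurck and Goldschmidt \cite{DG1,DG2}, and \cite{DG2} is devoted to integrable kernels. Theorem \ref{T4} treats the opposite case. It gives solutions near generic points for all analytic semi-definite tensors whose kernel has no Cauchy characteristics, and for generic analytic tensors of each rank from $2$ to $n-2$.

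Several ingredients are known. The passage between exact symbol sequences and formal integrability is due to Quillen and Goldschmidt \cite{Q,Go}, and we give a nonlinear version for mixed orders. Symbolic modules and their torsion are standard tools for linear systems \cite{Po}, and are used for linear gauge theories with constant coefficients in \cite{LP}. For second order gravity our rank condition means that there is a non-characteristic covector in the sense of Reall \cite{Re}.

\section{Background: jets, symbols and Noether identities}

All considerations are local. Let $\pi$ be a bundle over a manifold $M$ of dimension $n\ge2$, with coordinates $(x,u)$. Denote by $T$ and $N$ the tangent spaces to the base and to the fiber. A system $\E$ is given by smooth functions $F_1,\dots,F_v$ on jets, where $F_b$ has order at most $e_b\ge1$. Put $e=\max e_b$. The total derivative $D_\alpha F_b$ has \emph{weight} $|\alpha|+e_b$, and $\E_l\subset J^l\pi$ is defined by all equations of weight $\le l$. The symbol is the matrix
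$$
\z_F(p)_{ba}=\sum_{|\alpha|=e_b}\frac{\partial F_b}{\partial u^a_\alpha}\,p^\alpha,\qquad p\in T^*.
$$
Fix $k\ge0$ such that $\z_F$ depends only on $k$-jets. One can always take $k=e$, and for the Einstein equations $k=0$. Functions on jets are assumed to be defined for all values of the derivatives of order $>k$. For $l>k$ the equations of weight $l$ are affine in the derivatives of order $l$.

Let $\theta\in\E_k$, $S=\R[p]$, $\V=\bigoplus_bS(-e_b)$ and $\NN=S\ot N^*$. Multiplication of rows by $\z_F$ gives an exact sequence of graded modules
$$
0\to Z\to\V\stackrel{\z_F}\longrightarrow\NN\to\MM\to0 .
$$
The space $\V_l$ has a basis labelled by the equations of weight $l$, and the \emph{syzygies} $Z_l$ are the linear relations between their symbols. The module $\MM$ is dual to the symbolic system $\bigoplus g_l$, $g_l\subset S^lT^*\ot N$. The Spencer cohomology is $H^{l-j,j}(\E)=\op{Tor}^S_j(\MM,\R)_l^*$, see \cite{GS,Se}.

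We call $\E$ \emph{formally integrable at $\theta$} if the following holds, near the projection of $\theta$ for $l\le k$, and over a fixed neighborhood of $\theta$ for all $l>k$. The set $\E_l$ is a submanifold whose conormal spaces are spanned by the differentials of its equations. The projection $\E_l\to\E_{l-1}$ is a submersion, and for $l>k$ it is an affine bundle. We call $\E$ \emph{involutive at $\theta$} if in addition $H^{i,j}(\E)=0$ for $i\ge e$. For systems of pure order this is the notion used in \cite{Kr}. By the Cartan--K\"ahler theorem \cite[Theorem 9.1]{Go}, if an analytic system is formally integrable at $\theta$, then every point of $\E_l$, $l\ge k$, lying over $\theta$ is the jet of an analytic solution.

A \emph{Noether identity} of weight $d$ is an identity
$$
A(F)=\sum_{|\alpha|+e_b\le d}A^{b\alpha}D_\alpha F_b\equiv0
$$
whose coefficients are smooth functions on jets over a neighborhood of $\theta$. Its symbol is the row $\z_A=\bigl(\sum_{|\alpha|+e_b=d}A^{b\alpha}p^\alpha\bigr)_b\in\V_d$. We require that $\z_A$ depend only on $k$-jets and that $\z_A\z_F=0$ on $\E_k$. The last condition is automatic if the coefficients have order $<d$, as one sees by differentiating the identity with respect to the derivatives of order $d$.

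For a finite family $A$ of identities, let $\z_A$ be the matrix formed by their symbols at $\theta$. The \emph{gauge module} is $Q=\V/\langle\z_A\rangle$. The point $\theta$ is \emph{non-degenerate} if
\begin{equation}\label{ND}
\op{rk}\z_F(p)+\op{rk}\z_A(p)=v\quad\text{for some }p\in T^*.
\end{equation}

\section{The criterion}

\begin{theorem}\label{T1}
For $\theta\in\E_k$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\E$ is formally integrable at $\theta$;
\item[(ii)] for some finite family $A$ of Noether identities, $Q$ is torsion-free and $\theta$ is non-degenerate;
\item[(iii)] for some finite family $A$ of Noether identities, $\langle\z_A\rangle=Z$ at $\theta$.
\end{enumerate}
A given family satisfies {\rm(ii)} if and only if it satisfies {\rm(iii)}, and then
\begin{equation}\label{coh}
H^{0,0}(\E)=N,\qquad H^{l-j,j}(\E)=\op{Tor}^S_{j-1}(Q,\R)_l^*\quad(j\ge1),
\end{equation}
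while $H^{l,0}(\E)=0$ for $l>0$. In this case $\E$ is involutive at $\theta$ if and only if $\op{Tor}^S_j(Q,\R)_l=0$ for $l>e+j$.
\end{theorem}

\begin{proof}
(ii)$\Leftrightarrow$(iii). The kernel of $Q\to\NN$ is $Z/\langle\z_A\rangle$. Its rank is $v-\op{rk}\z_F(p)-\op{rk}\z_A(p)$ for generic $p$, so \eqref{ND} says that this rank is zero. A submodule of rank zero in a torsion-free module vanishes, and thus (ii) implies (iii). Conversely, under (iii) the kernel vanishes and $Q$ embeds in the free module $\NN$, which gives (ii). Since $Q$ lies in positive degrees, the sequence $0\to Q\to\NN\to\MM\to0$ yields \eqref{coh} and the last claim.

(iii)$\Rightarrow$(i). The syzygies of a polynomial matrix are generated in degrees bounded in terms of $n$, the size of the matrix and the degrees of its entries \cite{He}. Exactness of a complex in finitely many degrees is an open condition. Hence (iii) holds at all points $\theta'\in\E_k$ near $\theta$.

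Fix such a point and $l\ge1$. Divide the equations of weight $l$ into two columns $\varepsilon',\varepsilon''$, so that at $\theta'$ the symbols of $\varepsilon'$ form a basis of the span of all their symbols. By (iii), the symbols of the total derivatives of the identities $A$ span $Z_l$. Suitable linear combinations of these derivatives therefore read
$$
X\varepsilon'+Y\varepsilon''\equiv0\quad\text{modulo equations of weight}<l,
$$
where $X,Y$ are matrix functions on $J^k\pi$ and $Y(\theta')=1$. We restrict this relation to a section of $J^\infty\pi\to J^l\pi$, chosen through $\theta'$ if $l<k$. It shows that near $\theta'$ the functions $\varepsilon''$ lie in the ideal generated by $\varepsilon'$ and the equations of smaller weight.

The differentials of $\varepsilon'$ along the fibers of $J^l\pi\to J^{l-1}\pi$ are independent. For $l\le k$ take $\theta'=\theta$ and apply the implicit function theorem. For $l>k$ the map $\varepsilon'$ is affine and onto on each fiber near $\theta'$. Induction on $l$ gives (i).

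(i)$\Rightarrow$(iii). Fix $d$ and divide the equations of weight $d$ as above, with $\theta'=\theta$. By (i), $\dim g_d=\dim\E_d-\dim\E_{d-1}$ is constant near $\theta$.

If $d\le k$, the set $\{\varepsilon'=0\}$ over $\E_{d-1}$ is a manifold which contains $\E_d$ and has the same dimension. So the two coincide near the projection of $\theta$. By Hadamard's lemma, $\varepsilon''-X\varepsilon'$ is a combination of equations of smaller weight, for some matrix function $X$ on $J^d\pi$. Differentiation along the fibers gives $\z_{\varepsilon''}=X\z_{\varepsilon'}$ on $\E_d$.

If $d>k$, constancy of the rank gives a matrix function $X$ on $J^k\pi$ with $\z_{\varepsilon''}=X\z_{\varepsilon'}$ on $\E_k$ near $\theta$. Then $\varepsilon''-X\varepsilon'$ is constant on each fiber of $J^d\pi$ over $\E_{d-1}$. It vanishes there, because each such fiber meets $\E_d$. By Hadamard's lemma and a partition of unity, it is again a combination of equations of smaller weight.

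In both cases we get Noether identities whose symbols $(-X,1)$ form a basis of $Z_d$. Finitely many values of $d$ suffice to generate $Z$.
\end{proof}

For Euler--Lagrange equations, Noether identities are the formal adjoints of gauge symmetries. So a variational system is formally integrable exactly when its gauge symmetries account for all syzygies of its symbol.

\begin{rk}
The torsion condition cannot be omitted, even for variational systems. Take the Lagrangian $w^2/2$, where $w=u^1_{xy}-u^2_{xx}-u^2$. The equations $F_1=w_{xy}=0$, $F_2=w_{xx}+w=0$ satisfy the identity $(D_x^2+1)F_1-D_xD_yF_2=0$, and \eqref{ND} holds. But they imply the new third order equation $D_yF_2-D_xF_1=w_y=0$.
\end{rk}

\section{Einstein--Yang--Mills and other gauge equations}\label{S3}

From now on $n\ge3$. We write $p\cdot w=p\ot w+w\ot p$ and identify $T$ with $T^*$ by the metric.

Consider a metric $g$ of any signature, a connection $a$ with structure algebra $\kk$ and curvature $\Omega$, a $q$-form $\beta$ with $1\le q<n$, and matter fields $\phi$. Any field except $g$ may be absent, and several forms are treated in the same way as one. Take a Lagrangian of finite order which is invariant, up to a divergence, under diffeomorphisms, gauge transformations and the shifts $\beta\mapsto\beta+d\mu$. The form $\beta$ is neutral under $\kk$. Under a vector field $w$ and a gauge parameter $\lambda$, the matter varies by $w^i\partial_i\phi$ plus terms linear in $\partial w$ and $\lambda$, whose coefficients depend only on the values of the fields. This covers tensors, sigma models and commuting spinors, the latter in a frame depending algebraically on $g$.

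Let $r_g,r_a,r_\beta$ be the orders assigned to the Euler--Lagrange equations for $g,a,\beta$. Assume that $r_a,r_\beta\le r_g$, and that the orders of the matter equations exceed neither $r_g$ nor $r_a$.

\begin{theorem}\label{T2}
Suppose that at $\theta\in\E_k$, for some $p\ne0$,
\begin{equation}\label{ker}
\dim\op{Ker}\z_F(p)=n+\dim\kk+\tbinom{n-1}{q-1}.
\end{equation}
Then $\E$ is involutive at $\theta$. Its Spencer cohomology is the direct sum of the following spaces:
\begin{itemize}
\item $N$ in bidegree $(0,0)$;
\item the space of equations of order $r$ in bidegree $(r-1,1)$, for each $r$;
\item $T^*$ in bidegree $(r_g-1,2)$ and $\kk^*$ in bidegree $(r_a-1,2)$;
\item $\Lambda^{q-j}T^*$ in bidegree $(r_\beta-1,j+1)$, for $1\le j\le q$.
\end{itemize}
Conversely, if $\E$ has this cohomology, then \eqref{ker} holds for some $p$.
\end{theorem}

\begin{proof}
Combine the Lie derivative with gauge transformations and shifts so that $\delta a=\iota_w\Omega$ and $\delta\beta=\iota_wd\beta$. Noether's second theorem gives identities of weights $r_g+1$, $r_a+1$, $r_\beta+1$, with coefficients of order $\le1$. By the assumption on the orders, their symbols generate the image of
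$$
(w,\lambda,\mu)\mapsto\bigl(p\cdot w,\ p\ot\lambda,\ p\wedge\mu,\ c(p,w)\bigr).
$$
Here $c$ is bilinear and involves only matter equations of order $r_g$. Thus $Q$ is the direct sum of three cokernels.

The maps $w\mapsto(p\cdot w,c(p,w))$ and $\lambda\mapsto p\ot\lambda$ are injective for all complex $p\neq0$. By Lemma \ref{L1} their cokernels are torsion-free, and these maps are the minimal resolutions. The cokernel of $\mu\mapsto p\wedge\mu$ embeds in $S\ot\Lambda^{q+1}T^*$ and is resolved by the Koszul complex.

The right hand side of \eqref{ker} is $\op{rk}\z_A(p)$, and $\z_F$ is square. So \eqref{ker} is \eqref{ND}, and Theorem \ref{T1} gives the first part. Conversely, the alternating sum of the dimensions of the cohomology is the rank of $\MM$, which is the generic dimension of $\op{Ker}\z_F(p)$. For the listed spaces this sum is the right hand side of \eqref{ker}.
\end{proof}

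Here are three applications of Theorems \ref{T1} and \ref{T2}.

\smallskip
{\bf 1. Non-minimally coupled Einstein--Yang--Mills--Higgs--Dirac equations.} For scalar fields $\phi^I$ consider a gauge invariant Lagrangian
$$
f(\phi)R-h_{IJ}(\phi)\langle\nabla\phi^I,\nabla\phi^J\rangle-\varkappa_{ij}(\phi)\langle\Omega^i,\Omega^j\rangle-\nu(\phi)|d\beta|^2-V(\phi).
$$
Invariant terms with Euler--Lagrange expressions of order $\le1$, such as Chern--Simons and theta terms, may be added. Here $k=0$, and the symbol is block diagonal with respect to $(g,\phi)$, $a$, $\beta$. The last two blocks are Maxwell symbols multiplied by $\varkappa$ and $\nu$.

For non-null $p$, a variation of the metric modulo gauge is a tensor $\eta+\frac{\tau}{n-1}g|_{p^\perp}$ on $p^\perp$, with $\eta$ trace-free. If $\psi$ is the variation of $\phi$, the first block is a non-zero multiple of the quadratic form
$$
-\tfrac f4|\eta|^2+\tfrac{(n-2)f}{4(n-1)}\tau^2+\tau f_I\psi^I-h_{IJ}\psi^I\psi^J,\qquad f_I=\partial f/\partial\phi^I.
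$$
Hence \eqref{ker} holds exactly when
\begin{equation}\label{EYM}
f\ne0,\qquad\nu\ne0,\qquad\det\varkappa\ne0,\qquad\det\bigl(fh_{IJ}+\tfrac{n-1}{n-2}f_If_J\bigr)\ne0,
\end{equation}
and at these points the system is involutive. Minimally coupled Dirac fields do not change this condition. Their equations have order one, and they add to the symbol a triangular block with Clifford multiplication by $p$ on the diagonal.

\smallskip
{\bf 2. Bach-flat and obstruction-flat metrics.} For even $n\ge4$ the Fefferman--Graham obstruction tensor $\mathcal O$ is conformally covariant, trace-free and divergence-free. Its leading part is $\Delta^{n/2-2}(\Delta P-\nabla^2\op{tr}P)$, where $P$ is the Schouten tensor \cite{GH}. For $n=4$ it is the Bach tensor.

We regard $\mathcal O=0$ as an equation for a metric with fixed determinant, so that $N=S^2_0T^*$ and $k=0$. The divergence identity corresponds to the map sending $w$ to the trace-free part of $p\cdot w$. This map is injective for complex $p\neq0$, because $p\cdot w$ has rank at most two. For non-null $p$ the symbol acts on trace-free tensors on $p^\perp$ as a non-zero multiple of $|p|^n$, and these tensors have codimension $n$ in $N$. By Lemma \ref{L1} and Theorem \ref{T1}, the equation is involutive everywhere, in every signature. Its non-zero cohomology groups are
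$$
H^{0,0}\simeq H^{n-1,1}\simeq S^2_0T^*,\qquad H^{n-1,2}\simeq T^*.
$$
For the Bach equation, \cite[Proposition 2]{Kr} converts this into the Cartan characters $180,90,32,4$.

\smallskip
{\bf 3. Matter without a Lagrangian.} Consider the system $\op{Ric}-\frac12Rg=\mathcal T[g,\phi]$, $L[g,\phi]=0$ of \cite[Theorem 4]{Kr}. Here $\mathcal T$ has order one, $L$ has order one or two, the symbol of $L$ in $\phi$ is onto for some $p$, and $\op{div}_g\mathcal T=0$ is a differential consequence of $L=0$.

The system $L=0$ has no syzygies, so it is formally integrable by Theorem \ref{T1}. Hence the second order expression $\op{div}_g\mathcal T$ is a combination of its equations of weight $\le2$. The Bianchi identity then has weight $3$ and symbol $(p\cdot w,0)$, while the triangular matrix $\z_F(p)$ has generic rank $v-n$. So that theorem is a special case of Theorem \ref{T1}.

\section{Lovelock equations}

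By Lovelock's theorem \cite{Lo}, the natural divergence-free symmetric tensors of second order in the metric give the variational equations
\begin{equation}\label{Lov}
F^i_j=\sum_{s=0}^rc_s\,\delta^{i\,i_1\dots i_{2s}}_{j\,j_1\dots j_{2s}}\,R^{j_1j_2}_{i_1i_2}\cdots R^{j_{2s-1}j_{2s}}_{i_{2s-1}i_{2s}}=0,\qquad 2r<n.
\end{equation}
We assume $r\ge1$ and $c_r\ne0$. For $r\ge2$ the symbol depends on the curvature, so we take $k=2$. The degrees of freedom were counted in \cite{TZ} assuming generic rank. The Cauchy problem was studied in \cite{CB} for analytic data and in \cite{KR} at weak coupling. We make no assumption on the constants, so \eqref{Lov} may have only degenerate solutions of constant curvature, or none.

\begin{theorem}\label{T3}
For every equation \eqref{Lov}, in every dimension and signature, the non-degenerate points form a non-empty open subset of $\E_2$. On this set the equation is involutive, and its non-zero Spencer cohomology groups are those of the Einstein equation:
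$$
H^{0,0}\simeq S^2T^*,\qquad H^{1,1}\simeq S^2T^*,\qquad H^{1,2}\simeq T^*.
$$
\end{theorem}

\begin{proof}
By Theorem \ref{T2} it is enough to find one non-degenerate point. Every algebraic curvature tensor comes from a 2-jet. In an orthonormal frame take one whose only non-zero components are $R^{ij}_{ij}=-R^{ij}_{ji}=\kappa_{ij}=\kappa_{ji}$.

For a set $I$ of indices, let $m_s(I)$ be the sum of the products $\kappa_{i_1j_1}\cdots\kappa_{i_sj_s}$ over all sets of $s$ disjoint pairs in $I$. Put $\mu(I)=\sum_s4^ss!\,c_sm_s(I)$. Then $F$ is diagonal, and $F^i_i=\mu(\{1,\dots,n\}\setminus\{i\})$.

Let $I=\{1,\dots,n-1\}$. Define $M_{ij}=\partial\mu(I)/\partial\kappa_{ij}$ for distinct $i,j\in I$, and $M_{ii}=0$. The equations become
\begin{equation}\label{diag}
\mu(I)=0,\qquad \mu(I\setminus\{i\})+\sum_{j\in I}M_{ij}\kappa_{jn}=0\quad(i\in I).
\end{equation}
Let $p$ be the $n$-th coframe element and $h\in S^2(p^\perp)$. Adding $p^2\ot h$ to the 2-jet changes only the curvature components $R^{in}_{jn}$, by a fixed non-zero multiple of $h^i_j$. Up to a common factor, for $i,j\in I$,
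$$
(\z_F(p)h)^i_j=-M_{ij}h^i_j\quad(i\ne j),\qquad(\z_F(p)h)^i_i=\sum_{j\in I}M_{ij}h^j_j .
$$
By Lemma \ref{L2} there are real $\kappa_{ij}$, $i,j\in I$, with $\mu(I)=0$, $\det M\ne0$ and $M_{ij}\neq0$ for $i\ne j$. Then \eqref{diag} can be solved for $\kappa_{jn}$. At the resulting point $\z_F(p)$ is injective on $S^2(p^\perp)$, which has codimension $n$ in $S^2T^*$. This is \eqref{ND}.
\end{proof}

\begin{rk}
The open set cannot be replaced by the whole of $\E_2$. Suppose that $r\geq2$ and that only $c_r$ is non-zero. Rescaling the curvature, we see that the flat jet is a limit of non-degenerate points. The symbol vanishes at this jet, so $\dim g_2$ jumps and formal integrability fails.
\end{rk}

\section{Ricci equations with degenerate right hand side}\label{S5}

When \eqref{ND} fails, the extra syzygies produce new equations. The next statement gives a condition under which they need to be added only once. We write $r(D)$ for the operator obtained from a row $r(p)$ by replacing $p$ with total derivatives, keeping the coefficients on the left.

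\begin{prop}\label{P1}
Let $F$ be analytic, with $e\le2$ and $k=0$. Let $A$ be analytic Noether identities of weight $3$ with coefficients on $J^1\pi$. Suppose that at all points $Q$ is torsion-free and $Z_l=0$ for $l\le2$.

Then near each point of an open dense set $W\subset J^0\pi$ there are analytic families of syzygies $r_i$, of degrees $d_i\geq3$, which generate $Z$ together with $\z_A$. The expressions $C_i=r_i(D)F$ have orders $\le d_i-1$, and their symbols depend only on $1$-jets. The system $\hat F=(F,C)$ is formally integrable at each point $\theta\in\E_1$ over $W$ at which
\begin{equation}\label{ND2}
\op{rk}\z_{\hat F}(p)+\op{rk}\z_A(p)\ge v\quad\text{for some }p.
\end{equation}
\end{prop}

\begin{proof}
Work first over the field of meromorphic functions on a connected chart of $J^0\pi$. Choose non-zero homogeneous generators $r_i$ of $\KK=Z/\langle\z_A\rangle$, and finitely many homogeneous relations
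\begin{equation}\label{rel}
\sum s_ir_i=\sum t_c\,\z_{A_c}
\end{equation}
which generate all relations between the $r_i$ and $\z_{A_c}$. These data form an exact sequence of free modules, defined over a finitely generated subring of the field. By generic freeness \cite[Theorem 14.4]{Ei}, after inverting one element the sequence is exact over this subring and its cokernels are free over it. So it stays exact at every point of an open dense set $W$.

The terms of order $d_i$ in $C_i$ cancel, since $r_i\z_F=0$. As $e\le2$ and $d_i\ge3$, the terms of order $d_i-1$ are linear, with coefficients on $J^1\pi$. We assign to $C_i$ the order $d_i-1\geq 2$ and treat $\hat F$ with $k=1$. This adds no equations to $\E_1$.

The system $\hat F$ has the identities $A(F)=0$ and $r_i(D)F-C_i=0$, with symbols $(\z_A,0)$ and $(r_i,0)$. A relation \eqref{rel} of degree $d$ gives one more:
\begin{equation}\label{id3}
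\sum s_i(D)C_i-U(F)=0,\qquad U=\sum s_i(D)\circ r_i(D)-\sum t_c(D)\circ A_c .
\end{equation}
The terms of weight $d$ in $U$ cancel, so \eqref{id3} has weight $d-1$. Its coefficients have order $\le d-2$, and its symbol $(-\z_U,s)$ depends only on 1-jets. Thus it is a Noether identity.

By \eqref{id3}, the rule $r_i\mapsto\z_{C_i}$ defines a homomorphism $\KK\to\MM$ at $\theta$. Its image has rank $\op{rk}\z_{\hat F}-\op{rk}\z_F$, which by \eqref{ND2} is at least the rank of $\KK$. Since $\KK\subset Q$ is torsion-free, this homomorphism is injective.

Now let $(y,y')$ be a syzygy of $(\z_F,\z_C)$. Injectivity shows that $\sum y'_ir_i=0$ in $\KK$. After subtracting a combination of the symbols of \eqref{id3}, we may assume $y'=0$. Then $y\in Z$ is generated by $\z_A$ and the $r_i$. So condition (iii) of Theorem \ref{T1} holds.
\end{proof}

Let $\rho$ be an analytic symmetric 2-tensor of constant rank, with kernel $K\subset T$. The bracket of sections of $K$, taken modulo $K$, is the Levi form. For $X\in T$ and $\gamma=\sum\gamma^{ij}\eta_i\ot\eta_j\in S^2K$ define bilinear forms on $K$ by
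$$
\omega_X(\xi,\xi')=\rho([\xi,\xi'],X),\qquad q_\gamma(\xi,\xi')=\sum\gamma^{ij}\rho([\xi,\eta_i],[\xi',\eta_j]).
$$
A non-zero $\xi\in K_x$ in the kernel of the Levi form is a \emph{Cauchy characteristic}. Consider the following condition at a point $x$.
\begin{enumerate}
\item[$(*)$] There are $X\in T_x$ and $\gamma\in S^2K_x$ such that $q_\gamma$ is non-degenerate on $\op{Ker}\omega_X$, and the rank of $\omega_X$ is maximal among all forms $\omega_{X'}$ at points near $x$.
\end{enumerate}

\begin{theorem}\label{T4}
Let $n\ge3$. We seek an analytic Riemannian metric with $\op{Ric}(g)=\rho$.
\begin{enumerate}
\item[(a)] If $\omega_X$ is non-degenerate for some $X\in T_x$, there is a solution near $x$.
\item[(b)] If $(*)$ holds at $x$, there are local solutions at points arbitrarily close to $x$.
\item[(c)] If $\rho$ is semi-definite and $K$ has no Cauchy characteristics, there is a solution near every point of an open dense set.
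\item[(d)] If $2\le\op{rk}\rho\le n-2$, condition $(*)$ holds for a non-empty Zariski open set of Levi forms at $x$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\dd_g=\op{div}_g-\frac12d\op{tr}_g$ be the Bianchi operator. For a vector field $Y$,
\begin{equation}\label{bian}
(\dd_g\rho)(Y)=\op{div}_g\bigl(\rho(Y,\cdot)^\sharp\bigr)-\tfrac12\op{tr}_g\Lie_Y\rho .
\end{equation}
For $\xi\in K$ the tensor $B_\xi=\Lie_\xi\rho$ depends on $\xi$ pointwise, and
\begin{equation}\label{B}
B_\xi(\eta,Y)=-\rho([\xi,\eta],Y),\qquad\eta\in K .
\end{equation}
In particular $B_\xi$ vanishes on $K\times K$. By \eqref{bian}, every solution satisfies the algebraic constraints $\op{tr}_gB_\xi=0$, as in \cite{DG2}.

In cases (a) and (b) there are no Cauchy characteristics at $x$, and hence none nearby. So the $B_\xi$ form a bundle $\BB$ of rank $\dim K$. A semi-definite $B_\xi$ would have $K$ in its kernel, which by \eqref{B} forces $\xi=0$. By separation of convex sets, some positive definite $g^{-1}$ annihilates $\BB$. Such metrics form a bundle $\GG$, whose fiber has tangent space $N=\BB^\perp\subset S^2T^*$.

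Fix a complement $H$ of $K$. For sections of $\GG$ consider the system
$$
F=\bigl(\op{Ric}(g)-\rho,\ \dd_g\rho|_H\bigr)=0 ,
$$
with orders $2$ and $1$, and $k=0$. Put $b(h)=hp-\frac12(\op{tr}h)p$. The symbol is the restriction to $N$ of
\begin{equation}\label{sym}
\z_F(p)h=\bigl(-\tfrac12|p|^2h+\tfrac12p\cdot b(h),\ -\rho(b(h),\cdot)|_H\bigr).
\end{equation}
On $\GG$ the form $\dd_g\rho$ vanishes on $K$. Hence $\dd_g(\op{Ric}(g)-\rho)+\dd_g\rho=0$ is a Noether identity of weight $3$ with symbol $(b,0)$. The map $b$ is onto for all complex $p\ne0$, so $Q$ is torsion-free by Lemma \ref{L1}. Moreover $v-n=\dim N$. Thus \eqref{ND} and \eqref{ND2} amount to injectivity of the respective symbols on $N$.

For $p\ne0$ the first component of \eqref{sym} vanishes exactly on the tensors $p\cdot w$, and $\z_F(p)(p\cdot w)=(0,-|p|^2\rho(w,\cdot)|_H)$. Write $\omega_p=\omega_{p^\sharp}$. For $w\in K$ we have $\langle B_\xi,p\cdot w\rangle=-2\omega_p(\xi,w)$. Therefore
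\begin{equation}\label{kerR}
N\cap\op{Ker}\z_F(p)=p\cdot\op{Ker}\omega_p .
\end{equation}
In case (a) the system is thus involutive at all points of $\GG_x$, and the Cartan--K\"ahler theorem gives a solution.

\smallskip
(b) We may assume $K\ne0$. By Lemma \ref{L3}, Proposition \ref{P1} applies. It remains to find a point of $\E_1$ over $W$ where $\z_{\hat F}(p)$ is injective for some $p$.

Since $\omega_X$ has locally maximal rank, Cramer's rule gives $K$-valued polynomials $\kappa_j$ on $T/K$, defined near $x$ and homogeneous of a common degree $m$. Their values at any $X'$ lie in $\op{Ker}\omega_{X'}$, and form a basis of it near $(x,X)$. Given a section $g$ of $\GG$, substitute $p^\sharp$ into $\kappa_j$ and replace $p$ by $\partial$. This gives operators $V_j$ of order $m$ from functions to sections of $K$.

Define a first order operator $\PP$ from $K$ to $K^*$ by
\begin{equation}\label{P}
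(\PP w)(\xi)=\langle B_\xi,\Lie_wg\rangle=\op{tr}_g(\Lie_wB_\xi).
\end{equation}
The second equality is obtained by differentiating $\op{tr}_gB_\xi=0$. The symbol of $\PP$ is $-2\omega_p(\xi,w)$, so $\PP V_j$ has order $\le m$. Let $\pi_j$ be its symbol of order $m$. For $\xi\in\op{Ker}\omega_p$ the covector $B_\xi p$ annihilates $K$. So we can define a bilinear form on $\op{Ker}\omega_p$ by
\begin{equation}\label{Theta}
\Theta(\kappa_j,\xi)=\pi_j(\xi)-2|p|^{-2}\rho^{-1}(B_{\kappa_j}p,B_\xi p),
\end{equation}
where $\rho^{-1}$ is the inverse of the form induced by $\rho$ on $T/K$. It depends continuously on $p$ and the 1-jet of $g$. By Lemma \ref{L4}, over $W$ non-degeneracy of $\Theta$ implies injectivity of $\z_{\hat F}(p)$.

Now replace $g^{-1}$ by $g^{-1}+\gamma'$, where $\gamma'$ is a section of $S^2K$ for which the sum is positive definite. The new metric lies in $\GG$. The class of $p^\sharp$ modulo $K$ does not change, so neither do the $V_j$. By \eqref{B}, for $\eta\in K$,
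$$
(\Lie_wB_\xi)(\eta,\eta)=2\rho([w,\eta],[\xi,\eta]).
$$
Thus $\PP$ changes by the operator $2q_{\gamma'}$ of order zero. We use this twice.

First, the condition on $\gamma$ in $(*)$ is Zariski open, so we may take $\gamma$ positive definite on $K^*$. Extend it to a section, and choose $p\in\op{Ann}K$ with $p^\sharp\equiv X$ modulo $K$. For $\gamma'=t\gamma$, $t>0$, neither $p^\sharp$ nor $|p|$ changes, and $\Theta$ becomes $\Theta+2tq_\gamma$. This is non-degenerate for large $t$. By continuity and density of $W$, we get a 1-jet over $W$, at a point $x'$ as close to $x$ as we like, for which $\Theta$ is non-degenerate.

Second, take $\gamma'=f\gamma$ with $f(x')=0$. This preserves the 0-jet and the form $\Theta$ at $x'$. In \eqref{bian} only the derivative of the volume form changes at $x'$, so $(\dd_g\rho)(Y)$ changes by
$$
-\tfrac12\,g_{ij}\gamma^{ij}\,df\bigl(\rho(Y,\cdot)^\sharp\bigr).
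$$
Here $g_{ij}\gamma^{ij}>0$, and $Y\mapsto\rho(Y,\cdot)^\sharp$ is injective on $H$. Hence we can choose $df$ so that $\dd_g\rho|_H=0$ at $x'$. The resulting jet lies in $\E_1$, and $\hat F$ is formally integrable there. The Cartan--K\"ahler theorem proves (b).

\smallskip
(c) For positive definite $\gamma$ the form $q_\gamma$ is definite on $K$. The function $\max_X\op{rk}\omega_X$ is locally constant on an open dense set, and $(*)$ holds on this set. So the points near which a solution exists are dense by (b), and they form an open set.

\smallskip
(d) If $\dim K$ is even, a generic Levi form gives a non-degenerate $\omega_X$. If $\dim K$ is odd, it is enough that $\op{Ker}\omega_X$ be a line $\R\xi$ with $q_\gamma(\xi,\xi)\ne0$. This is a Zariski open condition. To see that it can be met, take orthogonal non-null $X,Y\in T/K$, a 2-form $\omega$ on $K$ with kernel $\R\xi$, and a 2-form $\omega'$ with $\omega'(\xi,\eta)=1$ for some $\eta\in K$. The Levi form $\omega X+\omega'Y$ satisfies the condition with $\gamma=\eta\ot\eta$.
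\end{proof}

\begin{rk}
For $K=0$, part (a) is DeTurck's theorem \cite{DT} in the analytic case. We also claim no priority for tensors of rank one. Some condition on $K$ is needed in (c). For instance, $\rho=e^{x_2}dx_1^2$ satisfies $B_{\partial_2}=\rho$, so it is nowhere the Ricci tensor of a Riemannian metric.
\end{rk}

\section{Conclusion}

Combining Theorems \ref{T1}--\ref{T3} with the Cartan--K\"ahler theorem, we obtain solutions with prescribed jets.

\begin{theorem}
Let an analytic system satisfy condition {\rm(ii)} of Theorem \ref{T1} at $\theta$. Then every point of $\E_l$, $l\ge k$, over $\theta$ is the jet of a local analytic solution. In particular, in every signature:
\begin{enumerate}
\item[(a)] every $1$-jet of $(g,a,\beta,\phi)$ satisfying \eqref{EYM} extends to a solution of the Einstein--Yang--Mills--Higgs system of Section \ref{S3}, if its Lagrangian is analytic;
\item[(b)] in even dimension $n\ge4$, every $(n-1)$-jet of a conformal structure extends to an obstruction-flat one;
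\item[(c)] every Lovelock equation has local analytic solutions, and every non-degenerate algebraic curvature tensor satisfying \eqref{Lov} is the curvature of a solution at a point.
\end{enumerate}
\end{theorem}

Theorem \ref{T1} is an equivalence, but two of its applications leave questions open. We have not proved that the non-degenerate points are dense in every Lovelock equation. For the Ricci equation we have not treated non-integrable kernels with Cauchy characteristics, indefinite tensors violating $(*)$, or the exceptional points in Theorem \ref{T4}(c). All our existence results are in the analytic category.

\appendix
\section{Auxiliary computations}

We start with the test for absence of torsion.

\begin{lem}\label{L1}
Let $n\ge2$, and let $\z$ be a matrix over $S$ whose rows are independent at every complex $p\ne0$. Then $w\mapsto w\z$ is injective and has torsion-free cokernel.
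\end{lem}

\begin{proof}
Injectivity is clear. Suppose that $fy=w\z$ for an irreducible $f\in S$. Then $w$ vanishes on the complex hypersurface $f=0$ away from the origin, and hence on all of it. As $f$ has no multiple complex factors, it divides $w$, and $y=(w/f)\z$. For general $f$, argue by induction on the number of its factors.
\end{proof}

The next lemma supplies the curvature tensor in Theorem \ref{T3}.

\begin{lem}\label{L2}
Let $I=\{1,\dots,m\}$ with $m\ge2r\geq 2$. Let $\mu=\sum_{s\le r}b_sm_s(I)$ with real $b_s$ and $b_r\ne0$. There are real $\kappa_{ij}$ for which $\mu=0$, all $M_{ij}=\partial\mu/\partial\kappa_{ij}$ with $i\ne j$ are non-zero, and the matrix $M$ with zero diagonal is invertible.
\end{lem}

\begin{proof}
For $r=1$ the function $\mu$ is affine and all off-diagonal entries of $M$ equal $b_1$, so the claim is clear. Let $r\ge2$, so that $m\ge4$. The number of sets of $s$ disjoint pairs in a set of size $l$ is $c(l,s)=l!/((l-2s)!\,s!\,2^s)$.

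Put $\kappa_{12}=t(1+u)$, and let all other $\kappa_{ij}$ equal $t$. Then $\mu$ is affine in $u$, and
$$
\mu/(b_rt^r)\to c(m,r)+u\,c(m-2,r-1)\qquad(t\to\infty).
$$
For large $t$ it therefore has a root $u(t)$, which tends to $-m(m-1)/(2r)$. Along this root $M/(b_rt^{r-1}c(m-2,r-1))$ has a limit. The off-diagonal entries of the limit equal $1$ if $i\le2$ or $j\le2$, and otherwise they equal
$$
\tau=1-\frac{(r-1)\,m(m-1)}{r\,(m-2)(m-3)}<1 .
$$
If $\tau=0$, then $r(4m-6)=m(m-1)$. In that case $2m-3$ divides $4m(m-1)=(2m-3)(2m+1)+3$, which is impossible for $m\ge4$. So $\tau\ne0$.

The limit matrix acts by $-1$ on $e_1-e_2$, and by $-\tau$ on the vectors $e_i-e_j$ with $i,j\ge3$. On the span of $e_1+e_2$ and $e_3+\dots+e_m$ its determinant is $(m-3)\tau-2(m-2)<0$. Hence any large $t$ will do.
\end{proof}

The last two lemmas use the notation of the proof of Theorem \ref{T4}. In particular $K\ne0$ has no Cauchy characteristics.

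\begin{lem}\label{L3}
The restriction of \eqref{sym} to $N$ has no non-zero syzygies of degree $\le2$.
\end{lem}

\begin{proof}
Multiplying by a linear form, we reduce to degree $2$. Such a syzygy consists of a constant $Y\in S^2T^*$ and a linear map $p\mapsto z(p)\in K^\perp$. With $y(p)=Yp+z(p)$, it satisfies $-\frac12|p|^2\langle Y,h\rangle+\langle y(p),b(h)\rangle=0$ for all $h\in N$. Equivalently,
\begin{equation}\label{low}
p\cdot y(p)-\langle p,y(p)\rangle g-|p|^2Y\in\BB\qquad\text{for all }p .
\end{equation}
Elements of $\BB$ are trace-free and $n\neq2$, so $\langle p,y(p)\rangle=c|p|^2$ for a constant $c$.

Evaluate \eqref{low} on $(\eta,\eta)$ with $0\neq\eta\in K$. This shows that $\langle p,\eta\rangle\langle y(p),\eta\rangle$ is a constant multiple of $|p|^2$, and hence it is zero. So $y$ takes values in $K^\perp$. Taking $p\in K$ gives $c=0$. Thus $y$ is skew, and it vanishes on $K$.

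Polarization of \eqref{low} now gives $\eta\cdot y(p)\in\BB$ for all $\eta\in K$ and $p\in K^\perp$. These tensors span a space of dimension $\dim K\cdot\op{rk}y$, while $\dim\BB=\dim K$. Since $\op{rk}y$ is even, $y=0$.

Finally, \eqref{low} gives $Y=B_\xi$ for some $\xi\in K$, and $Yp=-z(p)\in K^\perp$ gives $Y(K,\cdot)=0$. By \eqref{B} we get $\xi=0$. So $Y=0$ and $z=0$.
\end{proof}

\begin{lem}\label{L4}
Let the value of $g$ at a point lie in $W$, and let the $\kappa_j(p^\sharp)$ form a basis of $\op{Ker}\omega_p$ there. If the form \eqref{Theta} is non-degenerate, then $\z_{\hat F}(p)$ is injective on $N$.
\end{lem}

\begin{proof}
By \eqref{kerR}, an element of the kernel has the form $p\cdot\kappa$, where $\kappa$ is a combination of the $\kappa_j$ with constant coefficients. Let $V$ and $\pi$ be the same combinations of the $V_j$ and $\pi_j$. Choose a bundle map $J\colon K^*\to S^2T^*$ with $\langle B_\xi,J\zeta\rangle=\zeta(\xi)$, and put
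$$
Uf=\Lie_{Vf}\,g-J\PP Vf .
$$
By \eqref{P}, $Uf$ is tangent to $\GG$. The operator $U$ has order $m+1$ and symbol $p\cdot\kappa$.

Let $\ell$ be the linearization of $F$ at $g$, defined for all variations of the metric. For a section $w$ of $K$, naturality of $\op{Ric}$ and $\dd$ gives
$$
\ell(\Lie_wg)=\Bigl(\Lie_w\op{Ric}(g),\ \bigl(\Lie_w(\dd_g\rho)-\dd_gB_w\bigr)\big|_H\Bigr).
$$
The first component has order $\le1$ in $w$. The term $\Lie_w(\dd_g\rho)$ has order zero, because $\dd_g\rho$ vanishes on $K$. The term $\dd_gB_w$ has order one and symbol $B_wp$, because $\op{tr}_gB_w=0$. Hence the two components of $\ell U$ have orders $\le m+2$ and $\le m+1$, with joint symbol $-\chi$, where
$$
\chi=\z_F(p)J\pi+(0,B_\kappa p|_H).
$$

The coefficients of $r_i$ depend only on the 0-jet. So the linearization of $C_i$ differs from $r_i(D)\circ\ell$ by an operator of order zero. Composing with $U$ and comparing symbols of order $d_i+m$, we get
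$$
r_i(p)\chi=-\z_{C_i}(p)(p\cdot\kappa)=0 .
$$
Also $\z_A(p)\chi=0$. By \eqref{kerR}, the restriction of $\z_F$ to $N$ has maximal rank at $p$. By Cramer's rule the values of its syzygies at $p$ then span the annihilator of $\z_F(p)N$. Since $\z_A$ and the $r_i$ generate all syzygies, $\chi=\z_F(p)h$ for some $h\in N$.

It follows that $\z_F(p)(h-J\pi)=(0,B_\kappa p|_H)$. Therefore $h-J\pi=p\cdot w$, where $-|p|^2\rho(w,\cdot)=B_\kappa p$ on $H$. The same equality holds on $K$, where both sides vanish. Pairing with $B_\xi$ for $\xi\in\op{Ker}\omega_p$ gives
$$
-\pi(\xi)=2B_\xi(p,w)=-2|p|^{-2}\rho^{-1}(B_\kappa p,B_\xi p).
$$
This says that $\Theta(\kappa,\xi)=0$ for all such $\xi$, and so $\kappa=0$.
\end{proof}

\begin{thebibliography}{DG2}

\bibitem[CE]{CE} \'E. Cartan, A. Einstein, \emph{Letters on absolute parallelism 1929--1932}, Princeton Univ. Press, 1979.

\bibitem[CB]{CB} Y. Choquet-Bruhat, \emph{The Cauchy problem for stringy gravity}, J. Math. Phys. {\bf 29} (1988), 1891--1895.

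\bibitem[DT]{DT} D. DeTurck, \emph{Existence of metrics with prescribed Ricci curvature: local theory}, Invent. Math. {\bf 65} (1981), 179--207.

\bibitem[DG1]{DG1} D. DeTurck, H. Goldschmidt, \emph{Aspects of prescribing Ricci curvature}, Adv. Stud. Pure Math. {\bf 25} (1997), 60--84.

\bibitem[DG2]{DG2} D. DeTurck, H. Goldschmidt, \emph{Metrics with prescribed Ricci curvature of constant rank. I. The integrable case}, Adv. Math. {\bf 145} (1999), 1--97.

\bibitem[DV]{DV} M. Dubois-Violette, \emph{The theory of overdetermined linear systems and its applications to non-linear field equations}, J. Geom. Phys. {\bf 1} (1984), 139--172.

\bibitem[Ei]{Ei} D. Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Springer, 1995.

\bibitem[Ga]{Ga} J. Gasqui, \emph{Sur la r\'esolubilit\'e locale des \'equations d'Einstein}, Compositio Math. {\bf 47} (1982), 43--69.

\bibitem[GM]{GM} G. Giachetta, L. Mangiarotti, \emph{Gauge invariance and formal integrability of the Yang--Mills--Higgs equations}, Internat. J. Theoret. Phys. {\bf 35} (1996), 1405--1422.

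\bibitem[Go]{Go} H. Goldschmidt, \emph{Integrability criteria for systems of nonlinear partial differential equations}, J. Differential Geom. {\bf 1} (1967), 269--307.

\bibitem[GH]{GH} C. R. Graham, K. Hirachi, \emph{The ambient obstruction tensor and $Q$-curvature}, IRMA Lect. Math. Theor. Phys. {\bf 8} (2005), 59--71.

\bibitem[GS]{GS} V. Guillemin, S. Sternberg, \emph{An algebraic model of transitive differential geometry}, with an appendix by J.-P. Serre, Bull. Amer. Math. Soc. {\bf 70} (1964), 16--47.

\bibitem[He]{He} G. Hermann, \emph{Die Frage der endlich vielen Schritte in der Theorie der Polynomideale}, Math. Ann. {\bf 95} (1926), 736--788.

\bibitem[KR]{KR} \'A. D. Kov\'acs, H. S. Reall, \emph{Well-posed formulation of Lovelock and Horndeski theories}, Phys. Rev. D {\bf 101} (2020), 124003.

\bibitem[Kr]{Kr} B. Kruglikov, \emph{Involutivity of field equations}, arXiv:0902.1685.

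\bibitem[Lo]{Lo} D. Lovelock, \emph{The Einstein tensor and its generalizations}, J. Math. Phys. {\bf 12} (1971), 498--501.

\bibitem[LP]{LP} S. Lyakhovich, D. Piontkovski, \emph{Degree of freedom count in linear gauge invariant PDE systems}, arXiv:2501.16042.

\bibitem[Po]{Po} J.-F. Pommaret, \emph{Partial differential control theory}, Kluwer, 2001.

\bibitem[Q]{Q} D. Quillen, \emph{Formal properties of over-determined systems of linear partial differential equations}, thesis, Harvard University, 1964.

\bibitem[Re]{Re} H. S. Reall, \emph{Causality in gravitational theories with second order equations of motion}, arXiv:2101.11623.

\bibitem[Se]{Se} W. M. Seiler, \emph{Involution}, Springer, 2010.

\bibitem[TZ]{TZ} C. Teitelboim, J. Zanelli, \emph{Dimensionally continued topological gravitation theory in Hamiltonian form}, Classical Quantum Gravity {\bf 4} (1987), L125--L129.

\end{thebibliography}

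\end{document}
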